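\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mub}{\overline{\mu}}
\newcommand{\Min}{\mathit{Min}}
\newcommand{\Max}{\mathit{Max}}

\title{Diffusions interacting with their empirical mean:\\
A short proof of almost sure convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the self-interacting diffusion on $\R^d$ given by
\[
\dd X_t=\dd B_t-g(t)\nabla V(X_t-\mub_t)\,\dd t,
\]
where $\mub_t$ is the empirical mean of $X$. A theorem of Chambeu and Kurtzmann states that, if $g$ grows fast enough, then $X_t-\mub_t$ converges a.s.\ to a local minimum of $V$, that each local minimum is a possible limit, and that $X$ either converges or escapes at logarithmic speed. We give a short, self-contained proof under weaker hypotheses. It uses the law of the iterated logarithm, Girsanov's theorem for bounded drifts and a few pathwise differential inequalities.
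\end{abstract}

\section{Introduction}

Diffusions whose drift depends on their own past go back to Norris, Rogers and Williams \cite{NRW} and to the Brownian polymers of Durrett and Rogers \cite{DR}. On compact manifolds, Bena\"im, Ledoux and Raimond \cite{BLR} let the drift depend on the normalized occupation measure, and Raimond \cite{Rai} allowed the strength of the interaction to grow with time. Chambeu and Kurtzmann \cite{CK} studied a model of the latter kind on $\R^d$, in which the past acts only through its mean:
\begin{equation}\label{eq:X}
\dd X_t=\dd B_t-g(t)\nabla V(X_t-\mub_t)\,\dd t,\qquad
\mub_t=\frac1{r+t}\Bigl(r\mub+\int_0^tX_s\,\dd s\Bigr).
\end{equation}
Here $B$ is a standard Brownian motion, and $X_0=x\in\R^d$, $\mub\in\R^d$ and $r>0$ are given. In terms of $Y_t:=X_t-\mub_t$, this system is equivalent to
\begin{align}
\dd Y_t&=\dd B_t-\Bigl(g(t)\nabla V(Y_t)+\frac{Y_t}{r+t}\Bigr)\dd t,\qquad Y_0=x-\mub,\label{eq:Y}\\
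\mub_t&=\mub+\int_0^tY_s\,\frac{\dd s}{r+s}.\label{eq:mu}
\end{align}
The main result of \cite{CK}, Theorem 2.7 there, gives the almost sure behaviour of $Y$ and $X$ when $g$ grows fast enough. Its original proof is the only one we know of. It relies on comparisons with reflected Brownian motions and Bessel processes, and on the theory of asymptotic pseudotrajectories and their limit sets \cite{Ben}.

Our aim is to prove the whole theorem without these tools. Because the noise is additive, it disappears when two processes driven by $B$ are subtracted, and we use this twice. First, we subtract from $Y$ an Ornstein--Uhlenbeck process that tends to $0$. The difference solves an ordinary gradient equation with a small error, and this gives existence, convergence, trapping near the minima and the speed of convergence. Second, we subtract two solutions of \eqref{eq:Y} that remain near an unstable critical point. One monotone quantity shows that their starting points cannot differ by an unstable eigenvector, so such starting points form a Lebesgue null set.

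Several of these ideas come from earlier work. Reducing an equation with fading noise to an Ornstein--Uhlenbeck process is the method of Appleby, Gleeson and Rodkina \cite{AGR} and of Appleby, Cheng and Rodkina \cite{ACR}, who treat globally stable equilibria. In that setting, the logarithmic condition on the noise is due to Chan and Williams \cite{CW}. The law of the iterated logarithm is applied as in \cite[Section 3]{CK}. Our Lyapunov and trapping arguments are elementary versions of standard ones in stochastic approximation \cite[Sections 6 and 7]{Ben}.

Non-convergence to unstable points is often proved by estimating the push that the noise gives in the unstable directions; see Pemantle \cite{Pem} and, in continuous time, Raimond and Tarr\`es \cite{RT}. The alternative through null sets of initial points was used for gradient descent by Lee, Simchowitz, Jordan and Recht \cite{LSJR}, and for non-autonomous iterations by Mu\c{s}at and Boumal \cite{MB}. The work closest to our Section \ref{ss:unstable} is that of Qiu, Ma, Milzarek and Zhang \cite{QMMZ} on stochastic recursions. They freeze the noise, place the trapped initial points on a Lipschitz graph by a Lyapunov--Perron construction, and apply Fubini's theorem. Our argument has the same outline, but constructs no graph. It needs only an indefinite quadratic form, a classical device of hyperbolic dynamics (see, e.g., Lewowicz \cite{Lew}).

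Section \ref{s:main} contains the hypotheses and the statement. Section \ref{s:OU} estimates the Ornstein--Uhlenbeck process and the error term. We study $Y$ near the critical points in Section \ref{s:Y} and return to $X$ in Section~\ref{s:X}.

\section{Assumptions and main result}\label{s:main}

We write $(\cdot,\cdot)$ for the Euclidean scalar product. The potential $V\colon\R^d\to\R$ satisfies:
\begin{enumerate}
\item[(1)] (\emph{regularity}) $V$ is of class $\mathcal C^2$;
\item[(2)] (\emph{convexity}) $V=W+\chi$, where $\nabla^2W\ge c\,\mathit{Id}$ for some $c>0$ and $\chi$ is $\mathcal C^1$ with compact support;
\item[(3)] (\emph{critical points}) the critical points of $V$ form a finite set $\Min\cup\Max$, where $\nabla^2V$ is positive definite at each point of $\Min$ and has a negative eigenvalue at each point of $\Max$.
\end{enumerate}
Thus $\Min$ is the set of local minima. The Hessian may be singular on $\Max$. The function $g\colon\R_+\to\R_+$ is continuous, non-decreasing and not identically zero, and $G(t):=\int_0^tg(s)\,\dd s$. All of this is assumed in \cite{CK}. We need neither the positivity and growth conditions imposed there on $V$, nor any condition on $g'$.

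We use two classical facts about a Brownian motion $B$ (see \cite[Chapters II and VIII]{RY}). By the law of the iterated logarithm, $|B_t|^2=\mathrm O(t\log\log t)$ a.s. By Girsanov's theorem, if $b$ is bounded and measurable, a solution of $\dd\zeta_t=\dd B_t+b(t,\zeta_t)\,\dd t$, $\zeta_0=z$, on a finite interval $[0,T]$ has a law equivalent to that of $z+B$.

\subsection{Existence}

Introduce the Ornstein--Uhlenbeck process
\begin{equation}\label{eq:U}
U_t:=\e^{-G(t)}\int_0^t\e^{G(s)}\,\dd B_s,\qquad\text{which solves}\qquad \dd U_t=\dd B_t-g(t)U_t\,\dd t.
\end{equation}
Then $Y$ solves \eqref{eq:Y} if and only if $Z:=Y-U$ starts from $x-\mub$ and solves the ordinary differential equation
\begin{equation}\label{eq:Z}
\dot Z_t=-g(t)\bigl(\nabla V(Z_t+U_t)-U_t\bigr)-\frac{Z_t+U_t}{r+t}.
\end{equation}

\begin{propo}\label{p:exist}
Equation \eqref{eq:Y} has a unique global strong solution, and $Z$ is bounded on the event that $U$ is bounded. For each $T>0$, the law of $Y_T$ is equivalent to Lebesgue measure.
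\end{propo}

\begin{proof}
For each path of $U$, equation \eqref{eq:Z} has a unique maximal solution, which is adapted. Put $K:=2\sup|\nabla\chi|$. The convexity assumption gives $(z,\nabla V(z+u)-\nabla V(u))\ge c|z|^2-K|z|$, so
\[
(Z_t,\dot Z_t)\le-g(t)|Z_t|\bigl(c|Z_t|-K-|\nabla V(U_t)-U_t|\bigr)-\frac{|Z_t|\,(|Z_t|-|U_t|)}{r+t}.
\]
On any time interval where $U$ is bounded, the right-hand side is non-positive as soon as $|Z_t|$ exceeds a fixed level. Hence $Z$ is bounded on that interval. In particular, it does not explode.

Now multiply the drift in \eqref{eq:Y} by a smooth compactly supported function equal to $1$ on $\{|y|\le n\}$. The drift becomes bounded on $[0,T]\times\R^d$, and the solution is unchanged until it leaves this ball. By Girsanov's theorem, for any Borel set $A$, the probability $\Prob(Y_T\in A,\ \sup_{t\le T}|Y_t|<n)$ vanishes if and only if it does with $Y_0+B$ in place of $Y$. Letting $n\to\infty$, we see that the laws of $Y_T$ and $Y_0+B_T$ have the same null sets.
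\end{proof}

\subsection{Result}

\begin{theo}\label{th:main}
Suppose that $g(t)/\log t\to\infty$.
\begin{enumerate}
\item[(1)] Almost surely, $Y_t$ converges to a point $Y_\infty\in\Min$. Moreover, $\Prob(Y_\infty=m)>0$ for every $m\in\Min$.
\item[(2)] Almost surely, $X_t/\log t\to Y_\infty$. If in addition
\begin{equation}\label{eq:int}
\int^\infty\frac{\dd t}{t\sqrt{g(t)}}<\infty,
\end{equation}
then, a.s.\ on $\{Y_\infty=0\}$, both $X_t$ and $\mub_t$ converge to $\mub_\infty:=\mub+\int_0^\infty Y_s\frac{\dd s}{r+s}$, and this integral converges absolutely.
\end{enumerate}
\end{theo}

\begin{rk}
This contains \cite[Theorem 2.7]{CK}, which assumes that $\sqrt{g(t)^{-1}\log G(t)}=\mathrm O(1/h(t))$ for a function $h$ with $\int_0^\infty\frac{\dd s}{(1+s)h(s)}<\infty$. Indeed, that assumption implies \eqref{eq:int}, since $G(t)\to\infty$. In turn, \eqref{eq:int} implies $g(t)/\log t\to\infty$, since by monotonicity
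\[
\frac{\log t}{2\sqrt{g(t)}}\le\int_{\sqrt t}^{t}\frac{\dd s}{s\sqrt{g(s)}}\longrightarrow0.
\]
\end{rk}

\section{Reduction to a perturbed gradient equation}\label{s:OU}

From here to the end of the proof, we suppose that $g(t)/\log t\to\infty$.

\begin{lemma}\label{l:OU}
Almost surely, $U_t\to0$. Under \eqref{eq:int}, also $\int_1^\infty|U_t|\,\frac{\dd t}{t}<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $\gamma(t):=G(t)/t$, so that $\gamma(t)\ge\frac12g(t/2)$. As $G$ is convex and $G(0)=0$, we have $G(s)\le s\gamma(t)$ for $s\le t$. Hence, for large $t$,
\[
\alpha(t):=\int_0^t\e^{2G(s)}\,\dd s\le\frac{\e^{2G(t)}}{2\gamma(t)}\le\e^{2t\gamma(t)}.
\]
The Wiener integral $\e^{G(t)}U_t$ is a Brownian motion evaluated at time $\alpha(t)$. So, almost surely,
\[
|U_t|^2=\mathrm O\bigl(\e^{-2G(t)}\alpha(t)\log\log\alpha(t)\bigr)=\mathrm O\Bigl(\frac{\log(2t\gamma(t))}{\gamma(t)}\Bigr),
\]
which tends to $0$ because $\gamma(t)/\log t\to\infty$. Moreover, $\E|U_t|\le(d\,\e^{-2G(t)}\alpha(t))^{1/2}\le(d/g(t/2))^{1/2}$ for large $t$. The second claim follows by Fubini's theorem.
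\end{proof}

Fix $t_0\ge1$ with $g(t_0)\ge1$. For $t\ge t_0$, equation \eqref{eq:Z} reads
\begin{equation}\label{eq:grad}
\dot Z_t=-g(t)\bigl(\nabla V(Z_t)+\theta_t\bigr),
\end{equation}
where $\theta_t:=\nabla V(Z_t+U_t)-\nabla V(Z_t)-U_t+\frac{Z_t+U_t}{(r+t)g(t)}$. Since $\nabla V$ is locally Lipschitz, for each $R>0$ there is a deterministic constant $C_R$ such that
\begin{equation}\label{eq:err}
|\theta_t|\le C_R\bigl(|U_t|+1/t\bigr)\qquad\text{whenever } |Z_t|\le R\text{ and }|U_t|\le R.
\end{equation}

\section{The process $Y$ and the critical points of $V$}\label{s:Y}

\subsection{Convergence to a critical point}

\begin{propo}\label{p:conv}
Almost surely, $Y_t$ and $Z_t$ converge to the same critical point $Y_\infty$ of $V$.
\end{propo}

\begin{proof}
Fix a path with $U_t\to0$. Then $Z$ is bounded by Proposition \ref{p:exist}, and $\theta_t\to0$ by \eqref{eq:err}. So \eqref{eq:grad} gives, for some $L>0$ and all $t\ge t_0$,
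\begin{equation}\label{eq:lyap}
\frac{\dd}{\dd t}V(Z_t)=-g(t)\bigl(|\nabla V(Z_t)|^2+\mathrm o(1)\bigr),\qquad|\dot Z_t|\le Lg(t).
\end{equation}

First, $V(Z_t)$ converges. Indeed, if $\ell$ is not a critical value of $V$, then $|\nabla V|$ is bounded away from $0$ on bounded subsets of $\{V=\ell\}$. For large $t$, the derivative of $V(Z_t)$ is therefore negative whenever $V(Z_t)=\ell$, so this level is no longer crossed upwards. Thus only critical values can lie strictly between $\liminf V(Z_t)$ and $\limsup V(Z_t)$, and there are finitely many of them.

Next, every limit point $z$ of $Z$ is critical. Otherwise, there are $\rho,\eta>0$ such that $|\nabla V|^2\ge2\eta$ within distance $2\rho$ of $z$. Take $s$ large with $|Z_s-z|\le\rho$, and define $s'>s$ by $G(s')-G(s)=\rho/L$. By \eqref{eq:lyap}, $Z$ stays within distance $2\rho$ of $z$ during $[s,s']$, and $V(Z_{s'})\le V(Z_s)-\eta\rho/L$. As $s$ can be arbitrarily large, this contradicts the convergence of $V(Z_t)$.

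The set of limit points of a bounded continuous path is non-empty and connected. Here it is finite, so it is a single point. Finally, $Y_t-Z_t=U_t\to0$.
\end{proof}

\subsection{Stable critical points: Trapping and speed of convergence}

Let $m\in\Min$. Choose $a,\delta>0$ such that $(z-m,\nabla V(z))\ge a|z-m|^2$ for $|z-m|\le\delta$. In particular, $m$ is the only critical point in this ball. By \eqref{eq:grad}, the locally Lipschitz function $f(t):=|Z_t-m|$ satisfies
\begin{equation}\label{eq:f}
f'(t)\le g(t)\bigl(|\theta_t|-af(t)\bigr)
\end{equation}
at every $t\ge t_0$ such that $0<f(t)\le\delta$. At a zero of $f$, the derivative vanishes if it exists. So \eqref{eq:f} holds almost everywhere on $\{t\ge t_0;\ f(t)\le\delta\}$.

\begin{propo}\label{p:min}
We have $\Prob(Y_\infty=m)>0$. Under \eqref{eq:int}, $\int_1^\infty|Y_t-m|\,\frac{\dd t}{t}<\infty$ a.s.\ on $\{Y_\infty=m\}$.
\end{propo}

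\begin{proof}
For the first claim, we restart $U$ from $0$ at a deterministic time $T$:
\[
U^T_t:=U_t-\e^{G(T)-G(t)}U_T=\e^{-G(t)}\int_T^t\e^{G(s)}\,\dd B_s,\qquad t\ge T.
\]
This process solves the same equation as $U$. So \eqref{eq:grad}, \eqref{eq:err} and \eqref{eq:f} remain true after time $T$ with $(U^T,Y-U^T)$ in place of $(U,Z)$. Let $R:=|m|+\delta$ and choose $\varepsilon\in(0,\delta)$ with $2C_R\varepsilon<a\delta$. Since $\sup_{t\ge T}|U^T_t|\le2\sup_{t\ge T}|U_t|\to0$ a.s., we can fix $T\ge\max(t_0,1/\varepsilon)$ such that the first of the two events
\[
\Bigl\{\sup_{t\ge T}|U_t^T|\le\varepsilon\Bigr\},\qquad\{|Y_T-m|<\delta\}
\]
has positive probability. So does the second, by Proposition \ref{p:exist}, and they are independent. On their intersection, $|Y_t-U^T_t-m|$ starts below $\delta$ at time $T$. By \eqref{eq:err} and \eqref{eq:f}, its derivative is negative whenever it equals $\delta$, so it never reaches $\delta$. As $U_t^T\to0$, we get $|Y_\infty-m|\le\delta$, that is, $Y_\infty=m$.

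For the second claim, we return to $(U,Z)$. On $\{Y_\infty=m\}$, inequality \eqref{eq:f} holds almost everywhere after some random time $\tau\ge t_0$. Multiply it by the decreasing function $w(t):=1/(tg(t))$ and integrate by parts. For all $s>\tau$, we obtain
\[
a\int_\tau^sf(t)\,\frac{\dd t}{t}-\int_\tau^s|\theta_t|\,\frac{\dd t}{t}
\le w(\tau)f(\tau)-w(s)f(s)+\int_\tau^sf\,\dd w\le w(\tau)f(\tau).
\]
By \eqref{eq:err} and Lemma \ref{l:OU}, $\int_\tau^\infty|\theta_t|\frac{\dd t}{t}$ is a.s.\ finite, and hence so is $\int_\tau^\infty f(t)\frac{\dd t}{t}$. We conclude from $|Y_t-m|\le f(t)+|U_t|$ and Lemma \ref{l:OU} again.
\end{proof}

\subsection{Unstable critical points: Local maxima and saddle points}\label{ss:unstable}

\begin{propo}\label{p:max}
For every $M\in\Max$, we have $\Prob(Y_\infty=M)=0$.
\end{propo}

\begin{proof}
Let $H:=\nabla^2V(M)$, and let $-\lambda$ be its negative eigenvalue closest to $0$. Denote by $P$ the orthogonal projection onto the sum of the eigenspaces with negative eigenvalues. The matrix $J:=2P-\mathit{Id}$ is a symmetric isometry. Setting $q(v):=(Jv,v)=2|Pv|^2-|v|^2$ and diagonalizing $H$, we find
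\begin{equation}\label{eq:cone}
-2(Jv,Hv)\ge2\lambda|Pv|^2=\lambda q(v)+\lambda|v|^2.
\end{equation}
Let $N$ be a closed ball centred at $M$ on which $\|\nabla^2V-H\|\le\lambda/2$ in operator norm. Fix $T>0$, and let $S$ be the set of pairs $(z,\beta)\in\R^d\times\mathcal C([T,\infty),\R^d)$ for which the equation
\[
y_t=z+\beta_t-\int_T^t\Bigl(g(s)\nabla V(y_s)+\frac{y_s}{r+s}\Bigr)\dd s,\qquad t\ge T,
\]
has a solution that stays in $N$ forever. By Gronwall's lemma, $S$ is closed for locally uniform convergence, hence measurable.

Suppose that $(z,\beta)$ and $(\tilde z,\beta)$ both belong to $S$, with solutions $y$ and $\tilde y$. In the difference $v:=y-\tilde y$, the path $\beta$ cancels. So $v$ is $\mathcal C^1$ and, by the mean value inequality,
\[
\dot v_t=-g(t)(Hv_t+\xi_t)-\frac{v_t}{r+t}\qquad\text{with}\quad|\xi_t|\le\frac\lambda2|v_t|.
\]
Since $2|(Jv_t,\xi_t)|\le\lambda|v_t|^2$, inequality \eqref{eq:cone} yields
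\[
\frac{\dd}{\dd t}q(v_t)=2(Jv_t,\dot v_t)\ge\Bigl(\lambda g(t)-\frac2{r+t}\Bigr)q(v_t).
\]
In other words, $(r+t)^2\e^{-\lambda G(t)}q(v_t)$ is non-decreasing. It tends to $0$, because $v$ is bounded and $G$ grows at least linearly. Therefore $q(z-\tilde z)=q(v_T)\le0$.

Fix a non-zero vector $u$ in the range of $P$. As $q(u)>0$, we have shown that, for every $\beta$, the section $\{z;\ (z,\beta)\in S\}$ meets each line parallel to $u$ at most once. By Fubini's theorem, this section is Lebesgue null. Now $Y_T$ has a density, by Proposition \ref{p:exist}, and is independent of $(B_t-B_T)_{t\ge T}$. Hence
\[
\Prob(Y_t\in N\text{ for all }t\ge T)\le\Prob\bigl((Y_T,(B_t-B_T)_{t\ge T})\in S\bigr)=0.
\]
It remains to take the union over $T=1,2,\dots$
\end{proof}

\section{Asymptotics of $X$}\label{s:X}

\subsection{Proof of Theorem \ref{th:main}}

Part (1) follows from Propositions \ref{p:conv}, \ref{p:min} and \ref{p:max}. For part (2), we write \eqref{eq:mu} as
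\[
X_t-Y_t=\mub_t=\mub+Y_\infty\log\frac{r+t}{r}+\int_0^t(Y_s-Y_\infty)\,\frac{\dd s}{r+s}.
\]
Since $Y_s\to Y_\infty$, the last integral is $\mathrm o(\log t)$, so $X_t/\log t\to Y_\infty$ a.s. Under \eqref{eq:int}, this integral converges absolutely a.s., by Proposition \ref{p:min}. On $\{Y_\infty=0\}$, both $\mub_t$ and $X_t$ then converge to $\mub_\infty$. \qed

\subsection{A consequence: Ergodicity}

We end with a complement, which is not needed for Theorem \ref{th:main}.

\begin{coro}
Suppose that $g(t)/\log t\to\infty$. Almost surely, $\frac1t\int_0^t\delta_{Y_s}\,\dd s$ converges weakly to $\delta_{Y_\infty}$, and $\frac1t\int_0^t\delta_{X_s}\,\dd s$ converges weakly to a probability measure if and only if $\mub_t$ converges.
\end{coro}

\begin{proof}
The first claim is immediate. On $\{Y_\infty\ne0\}$, both $|X_t|$ and $|\mub_t|$ tend to infinity, so neither convergence in the second claim occurs. On $\{Y_\infty=0\}$, for each $\varepsilon\in(0,1)$, \eqref{eq:mu} gives
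\[
\sup_{\varepsilon t\le s\le t}|X_s-\mub_t|\le\bigl(1+\log(1/\varepsilon)\bigr)\sup_{s\ge\varepsilon t}|Y_s|\longrightarrow0.
\]
So the empirical measure of $X$, translated by $-\mub_t$, converges to $\delta_0$, and the equivalence follows.
\end{proof}

\begin{rk}
In \cite[Theorems 2.6 and 5.5]{CK}, the a.s.\ convergence of the empirical measure of $Y$ is asserted as soon as $g\to\infty$ and $g'/g^2\to0$. These two conditions are not sufficient. Take $d=1$, $V(y)=1+(y^2-1)^2$ and $\varphi(y)=\max(-1,\min(y,1))$, and set $I(t):=\E\bigl|\frac1t\int_0^t\varphi(Y_s)\,\dd s\bigr|$. If $g'=1$ from some time on, then $I(t)\to1$ by Theorem \ref{th:main}. If instead $g$ equals a constant $k>0$ from some time on, let $\psi$ be a primitive of
\[
\psi'(y):=-2\e^{2kV(y)}\int_y^\infty\varphi(z)\e^{-2kV(z)}\,\dd z.
\]
Then $\frac12\psi''-kV'\psi'=\varphi$. Moreover, $\psi'$ is even and $\mathrm O(|y|^{-3})$ at infinity, so $\psi$, $\psi'$ and $y\psi'(y)$ are bounded. It\^o's formula for $\psi(Y_t)$ now gives $I(t)=\mathrm O(t^{-1/2})$.

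Since $I(t)$ depends only on the restriction of $g$ to $[0,t]$, we can alternate long enough stretches of the two kinds. This produces $g\in\mathcal C^1$ with $0\le g'\le1$ and $g\to\infty$, for which $\liminf I(t)=0$ and $\limsup I(t)=1$. By dominated convergence, the empirical measure of $Y$ cannot then converge a.s.
\end{rk}

\end{document}
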